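\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{The growth exponent of groups of integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

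\begin{abstract}
We prove that the critical exponent of a finitely generated discrete group of isometries of a symmetric space need not be a limit.
Our example is a subgroup of $\SL_{10}(\Z)$, and the number of its elements of norm at most $T$ is not of the form $T^{\delta+o(1)}$ for any $\delta$.
In the other direction, we show that such an exponent $\delta$ exists for every subgroup of $\GL_n(\Z)$ whose normal unipotent subgroups satisfy the identity $(u-I)^2=0$.
The example shows that $(u-I)^3=0$ does not suffice.
As an application we obtain, for all large $n$, a finitely generated Zariski dense subgroup of $\SL_n(\Z)$ with an orbit in $\Z^n$ that has no growth exponent.
\end{abstract}

\maketitle

\section{Introduction}

For a subgroup $\Gamma \leq \GL_n(\Z)$ let $B_\Gamma(T)$ be the set of elements of $\Gamma$ of operator norm at most $T$, and let $N_\Gamma(T)=\abs{B_\Gamma(T)}$.
The \emph{lower} and \emph{upper growth exponents} of $\Gamma$ are
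\[
\underline{\delta}(\Gamma)=\liminf_{T\to\infty}\frac{\log N_\Gamma(T)}{\log T}
\quad\text{and}\quad
\overline{\delta}(\Gamma)=\limsup_{T\to\infty}\frac{\log N_\Gamma(T)}{\log T}.
\]
If they agree, we say that $\Gamma$ \emph{has a growth exponent}.
The geometric counterpart of $\overline{\delta}(\Gamma)$ is the \emph{critical exponent}
\[
\limsup_{R\to\infty}\frac1R\log\abs{\{\gamma\in\Gamma : d(o,\gamma o)\leq R\}}
\]
of a discrete group $\Gamma$ of isometries of a metric space with base point $o$.

In many settings these upper limits are known to be limits.
For $\SL_n(\Z)$, and for irreducible lattices in semisimple linear groups, there are even precise asymptotics (see~\cite{DRS93,Mau07}).
Roblin~\cite{Rob02} showed that the critical exponent is a limit for every non-elementary discrete group of isometries of a proper $\CAT(-1)$ space, and Yang~\cite{Yan19} extended this to proper actions with a contracting element.
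In higher rank, Quint~\cite{Qui02} proved the same for Zariski dense discrete subgroups of semisimple groups.
None of these three results requires finite generation.

Oscillating growth is known to occur when the ambient geometry can be tailored to produce it.
Dal'Bo, Peign\'e, Picaud and Sambusetti~\cite{DPPS09} obtained it for parabolic groups by varying the curvature in a cusp.
Olshanskii~\cite{Ols17} obtained it for a cyclic subgroup of a suitable solvable group, with respect to a word metric of the latter.
A symmetric space leaves no such freedom, and to our knowledge the case that remains after the theorems of Roblin and Quint has been open.

\begin{question}\label{QuestionMain}
Is the critical exponent of a discrete group of isometries of a symmetric space of non-compact type always a limit?
Does every subgroup of $\GL_n(\Z)$ have a growth exponent?
\end{question}

We will show that both answers are negative, even for finitely generated groups.

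\begin{theorem}\label{IntroExample}
There is a finitely generated torsion-free subgroup of $\SL_{10}(\Z)$ that has no growth exponent and whose critical exponent on $\SL_{10}(\R)/\SO(10)$ is not a limit.
\end{theorem}

The oscillation comes from a normal unipotent subgroup.
Some of its cosets meet a norm ball in far more points than the subgroup itself does, and we arrange that such cosets are available only at a sparse set of scales.
Our second result shows that Jordan blocks of size at least three are needed for any such example.

\begin{theorem}\label{IntroExistence}
Let $\Gamma$ be an arbitrary subgroup of $\GL_n(\Z)$.
Suppose that $(u-I)^2=0$ for every element $u$ of every normal unipotent subgroup of $\Gamma$.
Then $\Gamma$ has a growth exponent.
\end{theorem}

There is no assumption on the Zariski closure here.
For instance, the theorem covers all groups of integral affine transformations whose linear parts act irreducibly.
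It is sharp, since the normal unipotent subgroups in Theorem~\ref{IntroExample} satisfy $(u-I)^3=0$.
For the proof we multiply matrices after inserting elements of a fixed finite set between them, in such a way that the factors can be recovered from the product.
For Zariski dense groups this is Quint's generic product~\cite{Qui02}.
Olshanskii~\cite{Ols17} and Schesler~\cite{Sch22} used concatenations with small fibres to prove the existence of relative growth rates in free and in acylindrically hyperbolic groups.
In our setting the factors can only be recovered modulo a unipotent subgroup, and we make up for this by counting its cosets with weights.

In arithmetic applications one often counts the points of an orbit $\Gamma v\subset\Z^n$ instead of the elements of $\Gamma$ (see~\cite{Sar14}).
For Apollonian circle packings, Kontorovich and Oh~\cite{KO11} showed that this count is asymptotic to $cT^\delta$.
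In view of Quint's theorem one might expect at least a count of the form $T^{\delta+o(1)}$ whenever $\Gamma$ is Zariski dense in $\SL_n$.
This fails as well.

\begin{theorem}\label{IntroOrbits}
For every sufficiently large $n$ there are a finitely generated Zariski dense subgroup $\Gamma\leq\SL_n(\Z)$ and a vector $v\in\Z^n$ such that the number $N_{\Gamma v}(T)$ of points of $\Gamma v$ of length at most $T$ satisfies
\[
\liminf_{T\to\infty}\frac{\log N_{\Gamma v}(T)}{\log T}\leq\frac54<\frac32\leq
\limsup_{T\to\infty}\frac{\log N_{\Gamma v}(T)}{\log T}.
\]
\end{theorem}

\subsection*{Outline of the paper.}
Section~\ref{SectionCriterion} contains a criterion for the existence of a growth exponent.
In Section~\ref{SectionProducts} we construct concatenations of matrices with bounded fibres, and in Section~\ref{SectionExistence} we use them to prove Theorem~\ref{IntroExistence}.
Section~\ref{SectionFibre} provides a finitely generated subgroup of $\SL_4(\Z)$ with a homomorphism to $\Z$ of oscillating size.
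From it we derive Theorem~\ref{IntroExample} in Section~\ref{SectionExample} and Theorem~\ref{IntroOrbits} in Section~\ref{SectionOrbits}.

\section{A criterion for convergence}\label{SectionCriterion}

We begin by fixing some conventions.

\begin{notation}
We write $f\ll g$ if $f\leq Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$.
The Euclidean length of a vector $x$ is $\abs{x}$ and the operator norm of a matrix $g$ is $\norm{g}$.
The singular values of $g\in\GL_n(\R)$ are $\sigma_1(g)\geq\dots\geq\sigma_n(g)$, so that $\norm{\wedge^jg}=\sigma_1(g)\cdots\sigma_j(g)$.
We put $a(g)=\diag(\sigma_1(g),\dots,\sigma_n(g))$.
\end{notation}

\begin{remark}\label{RemarkFiniteIndex}
If $\Gamma'$ has finite index in $\Gamma$, then $N_{\Gamma'}(T)\leq N_\Gamma(T)\leq CN_{\Gamma'}(CT)$ for some $C$.
Hence $\underline\delta$ and $\overline\delta$ do not change when we pass to a subgroup of finite index.
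They are also invariant under conjugation.
\end{remark}

The following variant of Fekete's lemma plays the role of the analytic lemmas in~\cite{Ols17,Sch22}.
It only involves products of factors of equal size.

\begin{proposition}\label{PropositionCriterion}
Let $\Gamma\leq\GL_n(\Z)$.
Suppose that for every integer $k\geq2$ there is a constant $C_k\geq1$ such that
\[
N_\Gamma(T)^k\leq(C_k\log T)^{C_k}\,N_\Gamma(C_kT^k)\quad\text{for all }T\geq e^2.
\]
Then $\Gamma$ has a growth exponent.
\end{proposition}
\begin{proof}
The function $\varphi(t)=\log N_\Gamma(e^t)$ is non-decreasing, and there are constants $c_k>0$ with
\begin{equation}\label{EquationPhi}
\varphi(kt+c_k)\geq k\varphi(t)-c_k\log t\quad\text{for all }t\geq2.
\end{equation}
Put $t_0=t$ and $t_{j+1}=2t_j+c_2$, so that $t_j\leq2^j(t+c_2)$.
Iterating~\eqref{EquationPhi} with $k=2$ gives
\begin{equation}\label{EquationDoubling}
2^{-j}\varphi\big(2^j(t+c_2)\big)\geq\varphi(t)-c_2\sum_{i<j}2^{-i-1}\log t_i\geq\varphi(t)-C\log t,
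\end{equation}
where $C$ depends neither on $t$ nor on $j$.

The number $\alpha=\overline\delta(\Gamma)$ is at most $n^2$, and we may assume that it is positive.
Fix $0<\eta<\alpha/2$ and an integer $K\geq2$.
Choose $t$ with $\varphi(t)\geq(\alpha-\eta)t$.
If $t$ is large enough, then~\eqref{EquationPhi}, followed by~\eqref{EquationDoubling} at the point $kt+c_k$, shows that
\[
\varphi\big((1+\eta)2^jkt\big)\geq(\alpha-2\eta)2^jkt\quad\text{for all }j\geq0\text{ and }K\leq k\leq2K.
\]
Consecutive numbers of the form $2^jk$ have ratio at most $1+1/K$.
By monotonicity,
\[
\underline\delta(\Gamma)\geq\frac{\alpha-2\eta}{(1+\eta)(1+1/K)}.
\]
It remains to let $\eta\to0$ and $K\to\infty$.
\end{proof}

\section{Singular values of products}\label{SectionProducts}

In this section we prove a version of Quint's generic product for several factors.
The first lemma says that if there is no cancellation in a product, then the product and the singular values of the first factor determine that factor up to a bounded error.

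\begin{lemma}\label{LemmaRecovery}
For every $C\geq1$ there is a constant $C'=C'(C,n)$ with the following property.
Let $w\in\GL_n(\R)$ and write $w=\kappa\,a(w)\,\kappa'$ with orthogonal matrices $\kappa,\kappa'$.
If $w=gh$ and
\[
\norm{\wedge^jg}\cdot\norm{\wedge^jh}\leq C\norm{\wedge^jw}\quad\text{for }1\leq j\leq n,
\]
then $b=g^{-1}\kappa\,a(g)$ satisfies $\norm{b}\leq C'$ and $\norm{b^{-1}}\leq C'$.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_n$ be the columns of $b=h\kappa'^{-1}a(w)^{-1}a(g)$, and let $c_1,\dots,c_n$ be the rows of $b^{-1}=a(g)^{-1}\kappa^{-1}g$.
These two expressions show that
\[
\abs{b_1\wedge\dots\wedge b_j}\leq\frac{\norm{\wedge^jh}\cdot\norm{\wedge^jg}}{\norm{\wedge^jw}}\leq C
\quad\text{and}\quad
\abs{c_1\wedge\dots\wedge c_j}\leq1.
\]
The two wedges have scalar product $1$, so their lengths are at least $1$ and $1/C$ respectively.
Hence $b_j$ has distance at most $C$ from the span of $b_1,\dots,b_{j-1}$, and $c_j$ has distance at most $C$ from the span of $c_1,\dots,c_{j-1}$.

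Write $b_j=b_j'+\sum_{i<j}\lambda_ib_i$ with $\abs{b_j'}\leq C$.
Pairing with $c_i$ gives $\lambda_i=-\langle c_i,b_j'\rangle$.
Therefore $\abs{b_j}\leq C+C\sum_{i<j}\abs{b_i}\abs{c_i}$.
The same bound holds for $\abs{c_j}$ by symmetry, and the lemma follows by induction on $j$.
\end{proof}

Cancellation can be prevented by a compactness argument in the spirit of Abels, Margulis and Soifer~\cite{AMS95}.

\begin{proposition}\label{PropositionConcatenation}
Let $\Sigma\leq\GL_n(\Z)$ have connected reductive Zariski closure and let $k\geq2$.
There are a finite set $X\subset\Sigma$ and a constant $C$ such that the following holds for every $T\geq e^2$.
The set $B_\Sigma(T)$ can be partitioned into at most $C(\log T)^n$ parts, and for each part $A$ there is a map
\[
\Phi\colon A^k\to\Sigma,\quad(g_1,\dots,g_k)\mapsto g_1x_1g_2\cdots x_{k-1}g_k,
\]
whose fibres have at most $C$ elements.
Here the $x_i\in X$ may depend on $(g_1,\dots,g_k)$.
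\end{proposition}
\begin{proof}
Implied constants in this proof depend only on $\Sigma$ and $k$.
Let $G$ be the Zariski closure of $\Sigma$.
As $G$ is reductive, we can fix a decomposition of each $\wedge^j\R^n$ into irreducible real $\Sigma$-modules.
By a \emph{label} we mean a choice of one summand $E_j$ for each $1\leq j\leq n$.
To every $g\in\Sigma$ we assign a label for which each $\norm{\wedge^jg|_{E_j}}$ is maximal, so that $\norm{\wedge^jg|_{E_j}}\asymp\norm{\wedge^jg}$.

Fix a label and endomorphisms $\alpha_{1,j},\dots,\alpha_{k,j}$ of $E_j$ of norm one, for every $j$.
Consider the condition
\begin{equation}\label{EquationNonzero}
\alpha_{1,j}\,(\wedge^jx_1)\,\alpha_{2,j}\cdots(\wedge^jx_{k-1})\,\alpha_{k,j}\neq0
\end{equation}
on $(x_1,\dots,x_{k-1})\in G^{k-1}$.
It is Zariski open.
It can be satisfied for each single $j$, since $\Sigma$ moves any non-zero vector of $E_j$ out of any proper subspace.
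The variety $G^{k-1}$ is irreducible, so some tuple in $\Sigma^{k-1}$ satisfies~\eqref{EquationNonzero} for all $j$ at once.
The families $(\alpha_{i,j})$ form a compact set and there are finitely many labels.
Hence there is a finite set $X\subset\Sigma$ from which the $x_i$ can always be chosen so that the norms of all products in~\eqref{EquationNonzero} are $\gg1$.
Thus, for $g_1,\dots,g_k$ with a common label, we can choose $x_i\in X$ such that $w=g_1x_1\cdots x_{k-1}g_k$ satisfies
\begin{equation}\label{EquationNoCancellation}
\norm{\wedge^jw}\gg\prod_{i=1}^k\norm{\wedge^jg_i}\quad\text{for }1\leq j\leq n.
\end{equation}

We partition $B_\Sigma(T)$ according to the label and the integers $m_j=\lfloor\log\sigma_j(g)\rfloor$.
Since $T^{-n}\leq\sigma_j(g)\leq T$, the number of parts is $\ll(\log T)^n$.
On each part $A$ we define $\Phi$ by a choice of the $x_i$ as in~\eqref{EquationNoCancellation}.

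Let $s_j=e^{m_1+\dots+m_j}$.
Suppose that $\Phi(g_1,\dots,g_k)=w$, and put $p_i=g_1x_1\cdots x_{i-1}g_i$.
Then $\norm{\wedge^jp_i}\ll s_j^i$ and $\norm{\wedge^j(p_i^{-1}w)}\ll s_j^{k-i}$, whereas $\norm{\wedge^jw}\gg s_j^k$.
It follows that $\sigma_j(p_i)\asymp e^{im_j}$, and that Lemma~\ref{LemmaRecovery} applies to $w=p_i\cdot(p_i^{-1}w)$ with a uniform constant.
If $\tilde p_i$ is the corresponding prefix for a second tuple in the fibre of $w$, we obtain
\[
p_i^{-1}\tilde p_i=b\,a(p_i)^{-1}a(\tilde p_i)\,\tilde b^{-1}
\quad\text{with}\quad\norm{b},\norm{\tilde b^{-1}}\ll1.
\]
This is an integer matrix of bounded norm.
So $w$ leaves a bounded number of possibilities for each $p_i$.
The $p_i$ and the $x_i$ determine $(g_1,\dots,g_k)$.
\end{proof}

\section{Existence of the growth exponent}\label{SectionExistence}

We now prove Theorem~\ref{IntroExistence}.
Let $\Gamma\leq\GL_n(\Z)$, and let $\Delta$ be a normal subgroup of $\Gamma$ with $(u-I)^2=0$ for all $u\in\Delta$.
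Let $V$ be the group of real points of the Zariski closure of $\Delta$, and let $\mathfrak v$ be its Lie algebra.
The identity $(u-I)^2=0$ holds on $V$, so that $\log u=u-I$ and $V=I+\mathfrak v$.
We use two standard facts on unipotent groups (see~\cite[Chapter~II]{Rag72}).
The exponential map sends Lebesgue measure on $\mathfrak v$ to a Haar measure on $V$, and the discrete Zariski dense subgroup $\Delta$ is cocompact in $V$.

\begin{definition}
Let $Y_1,\dots,Y_r$ be a basis of $\mathfrak v$.
The \emph{weight} of $\gamma\in\Gamma$ is the length $c(\gamma)$ of $\gamma Y_1\wedge\dots\wedge\gamma Y_r$ in $\wedge^rM_n(\R)$.
If $r=0$, we put $c(\gamma)=1$.
\end{definition}

\begin{lemma}\label{LemmaCosets}
There is a constant $C$ such that every $\gamma\in B_\Gamma(T)$ satisfies
\[
\abs{\gamma\Delta\cap B_\Gamma(T)}\ll\frac{T^r}{c(\gamma)}\ll\abs{\gamma\Delta\cap B_\Gamma(CT)},
\]
with implied constants independent of $\gamma$ and $T$.
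\end{lemma}
\begin{proof}
By a linear change of variables, the set $S(T)=\{I+Y: Y\in\mathfrak v,\ \norm{\gamma Y}\leq T\}$ has measure $\asymp T^r/c(\gamma)$.
Choose a relatively compact Borel set $\Omega\subset V$ such that $V$ is the disjoint union of the sets $u\Omega$ with $u\in\Delta$.
Let $C_0$ bound the norms of the elements of $\Omega\cup\Omega^{-1}$.
If $\norm{\gamma u}\leq T$, then $u\Omega\subset S((C_0+1)T)$, which gives the first inequality.
If $u\Omega$ meets $S(T)$, then $\norm{\gamma u}\leq2C_0T$, which gives the second.
\end{proof}

The weight is defined as the length of a vector, but normality makes it behave like an operator norm.

\begin{lemma}\label{LemmaWeight}
We have $c(\gamma\gamma')\ll c(\gamma)c(\gamma')$ for all $\gamma,\gamma'\in\Gamma$.
\end{lemma}
\begin{proof}
Let $\omega=Y_1\wedge\dots\wedge Y_r$.
Let $L_\gamma$ and $R_\gamma$ be the operators on $\wedge^rM_n(\R)$ induced by left and right multiplication by $\gamma$.
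Conjugation by $\gamma$ preserves the lattice $\Delta$, so it has determinant $\pm1$ on $\mathfrak v$.
Hence $L_\gamma\omega=\pm R_\gamma\omega$.
The span $E$ of the vectors $L_\gamma\omega$ therefore has a basis of the form $R_{g_1}\omega,\dots,R_{g_s}\omega$.
Since left and right multiplications commute,
\[
\abs{L_\gamma R_{g_i}\omega}=\abs{R_{g_i}L_\gamma\omega}\ll c(\gamma).
\]
Thus $\norm{L_\gamma|_E}\ll c(\gamma)$, and we apply this to $L_{\gamma'}\omega\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroExistence}]
After a conjugation in $\GL_n(\Z)$, we may assume that $\Gamma$ is block upper triangular and that its diagonal blocks are irreducible over $\Q$.
Let $\pi(\gamma)$ be the block diagonal part of $\gamma$.
Then $\pi$ is a homomorphism with $\norm{\pi(\gamma)}\leq\norm{\gamma}$.
Its kernel $\Delta$ is a normal unipotent subgroup, so the two lemmas above apply to it.
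Its image $\Sigma$ is completely reducible and therefore has reductive Zariski closure.
By Remark~\ref{RemarkFiniteIndex} we may replace $\Gamma$ by the preimage of the identity component of this closure, which does not change $\Delta$.

Fix $k\geq2$ and let $T\geq e^2$.
From each coset of $\Delta$ that meets $B_\Gamma(T)$ choose one representative in $B_\Gamma(T)$.
We sort the representatives by the part of the partition in Proposition~\ref{PropositionConcatenation} that contains their image.
By Lemma~\ref{LemmaCosets}, one of the resulting classes $A$ satisfies
\[
\sum_{\gamma\in A}\frac{T^r}{c(\gamma)}\gg\frac{N_\Gamma(T)}{(\log T)^n}.
\]
Lift the finite set $X$ to $\Gamma$.
Then $\Phi$ lifts to a map that sends $(\gamma_1,\dots,\gamma_k)\in A^k$ to a product $w=\gamma_1x_1\cdots x_{k-1}\gamma_k$, and each coset $w\Delta$ arises from a bounded number of tuples.
We have $\norm{w}\ll T^k$, and $c(w)\ll c(\gamma_1)\cdots c(\gamma_k)$ by Lemma~\ref{LemmaWeight}.
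For a suitable constant $C$, the second inequality of Lemma~\ref{LemmaCosets} now gives
\[
N_\Gamma(CT^k)\gg\sum_{(\gamma_1,\dots,\gamma_k)\in A^k}\frac{T^{kr}}{c(\gamma_1)\cdots c(\gamma_k)}
\gg\frac{N_\Gamma(T)^k}{(\log T)^{nk}}.
\]
All constants depend only on $\Gamma$ and $k$, so Proposition~\ref{PropositionCriterion} applies.
\end{proof}

\section{Fibre products}\label{SectionFibre}

We turn to the counterexamples.
Their first ingredient is a finitely generated matrix group with a homomorphism to $\Z$ that is very large at some scales and very small at others.
We will use the quasi-isometric form of Higman's embedding theorem, which is due to Olshanskii.
Here $\abs{\cdot}_H$ denotes the word length with respect to a fixed finite generating set of $H$.

\begin{theorem}[{\cite{Ols97}, see also~\cite{OS01}}]\label{TheoremHigman}
Every finitely generated, recursively presented group $H$ embeds in a finitely presented group $K$ in such a way that $\abs{h}_H\asymp\abs{h}_K$ for $h\in H$.
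\end{theorem}

We apply it to a central extension of $\Z\wr\Z$ of the kind introduced by Hall~\cite{Hal54}.
Irregularly distorted cyclic subgroups of solvable groups also underlie the example in~\cite{Ols17}.

\begin{lemma}\label{LemmaDistortion}
There are a finitely presented group $K$ and an element $a\in K$ of infinite order such that the following hold, where $D(L)=\max\{\abs{m}:\abs{a^m}_K\leq L\}$.
\begin{enumerate}
\item[\rm{1)}] There are positive integers $y_i\to\infty$ with $\abs{a^{y_i}}_K=o(\log y_i)$.
\item[\rm{2)}] There are positive integers $L_i\to\infty$ with $D(L_i)\ll L_i^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $j_1=1$, $y_i=2^{j_i^2}$ and $j_{i+1}=y_i+1$.
Define $\nu\colon\Z\to\Z$ by $\nu(j_i)=y_i$, and $\nu(j)=0$ for all other $j$.
Let $M$ be the free abelian group with basis $(e_j)_{j\in\Z}$, and let $\beta$ be the bilinear form on $M$ with $\beta(e_j,e_{j'})=\nu(j'-j)$.
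The rule
\[
(m,f)(m',f')=(m+m'+\beta(f,f'),\,f+f')
\]
turns $\Z\times M$ into a group, and the shift $e_j\mapsto e_{j+1}$ induces an automorphism of it.
Let $H$ be the corresponding semidirect product with an infinite cyclic group $\langle s\rangle$.
It is generated by $a=(1,0)$, $b=(0,e_0)$ and $s$.
Since $\nu$ is computable, $H$ has solvable word problem and so is recursively presented.

For $j>0$ the element $b_j=s^jbs^{-j}=(0,e_j)$ satisfies $bb_jb^{-1}b_j^{-1}=a^{\nu(j)}$.
Hence $\abs{a^{y_i}}_H\leq4j_i+4=o(\log y_i)$.
On the other hand, evaluate a word of length at most $L$ from left to right, writing its prefixes as $(m,f)s^l$.
A letter $a^{\pm1}$ changes $m$ by one, and a letter $b^{\pm1}$ changes it by $\pm\beta(f,e_l)$.
Here $f$ is a signed sum of at most $L$ basis vectors $e_j$ with $\abs{j-l}\leq L$.
Thus $\abs{m}\leq L+L^2\max_{j\leq L}\nu(j)$, which is at most $2L^3$ for $L=y_i$.

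Now embed $H$ in $K$ by Theorem~\ref{TheoremHigman}, with $\abs{h}_H\leq C\abs{h}_K$, and take $L_i=\lfloor y_i/C\rfloor$ for large $i$.
\end{proof}

We transfer this to matrices by means of Mihailova's fibre product~\cite{Mih58}.

\begin{proposition}\label{PropositionCharacter}
For every $\varepsilon>0$ there are a finitely generated subgroup $P\leq\SL_2(\Z)\times\SL_2(\Z)\leq\SL_4(\Z)$ and a homomorphism $\chi\colon P\to\Z$ with the following properties.
\begin{enumerate}
\item[\rm{1)}] $P$ has no non-trivial torsion or unipotent elements, and $N_P(T)\ll T^\varepsilon$.
\item[\rm{2)}] There are $p_i\in P$ with $\chi(p_i)=y_i\to\infty$ and $\norm{p_i}=y_i^{o(1)}$.
\item[\rm{3)}] There are $T_i\to\infty$ such that $\abs{\chi(p)}\ll(\log T_i)^4$ for all $p\in B_P(T_i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K$ and $a$ be as in Lemma~\ref{LemmaDistortion}, let $\langle z\rangle$ be infinite cyclic, and consider the HNN extensions
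\[
Q=\langle K,t\mid tat^{-1}=a\rangle
\quad\text{and}\quad
\widetilde Q=\langle K\times\langle z\rangle,t\mid tat^{-1}=az,\ tzt^{-1}=z\rangle.
\]
The element $z$ is central of infinite order in $\widetilde Q$, and $\widetilde Q/\langle z\rangle=Q$.
Let $F$ be the free group on $t$ and the generators of $K$, with its natural homomorphisms $\psi\colon F\to Q$ and $\tilde\psi\colon F\to\widetilde Q$.
The group
\[
P=\{(f,f')\in F\times F:\psi(f)=\psi(f')\}
\]
is generated by the pairs $(x,x)$, where $x$ is a generator of $F$, and the pairs $(w,1)$, where $w$ is one of the finitely many defining relators of $Q$.
We define $\chi$ by $\tilde\psi(f)=\tilde\psi(f')z^{\chi(f,f')}$.
It is a homomorphism because $z$ is central.

We claim that
\begin{equation}\label{EquationArea}
\abs{\chi(f,f')}\leq L\cdot D(L)\quad\text{whenever }\abs{f}_F+\abs{f'}_F\leq L.
\end{equation}
Let $w$ be a word of length at most $L$ that is trivial in $Q$.
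If $w$ does not involve $t$, then it is trivial in $K$ and hence in $\widetilde Q$.
Otherwise Britton's lemma provides a subword $t^{\pm1}w't^{\mp1}$, where $w'$ is a word in the generators of $K$ that represents a power $a^m$.
Then $\abs{m}\leq D(L)$.
Deleting the two letters $t^{\pm1}$ and $t^{\mp1}$ leaves a shorter word that is trivial in $Q$, and it multiplies $\tilde\psi(w)$ by $z^{\mp m}$.
Repeating this step for $w=f'^{-1}f$ proves~\eqref{EquationArea}.

Next we embed $F$ in $\SL_2(\Z)$ as a Schottky group, by sending its generators to high powers of hyperbolic elements with pairwise disjoint sets of fixed points.
Then
\[
e^{\lambda\abs{f}_F}\ll\norm{f}\leq e^{\lambda'\abs{f}_F}\quad\text{for all }f\in F,
\]
where $\lambda$ can be made as large as we like by increasing the powers.
For large $\lambda$ this gives~1).
If $w_i$ is a shortest word for $a^{y_i}$ in $K$, then $p_i=(tw_it^{-1},w_i)$ satisfies~2).
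Finally, let $T_i=c\,e^{\lambda L_i/2}$ for a small constant $c>0$.
Every $(f,f')\in B_P(T_i)$ has $\abs{f}_F+\abs{f'}_F\leq L_i$, so~3) follows from~\eqref{EquationArea} and Lemma~\ref{LemmaDistortion}.
\end{proof}

\section{Groups without a growth exponent}\label{SectionExample}

The second ingredient is an abelian unipotent group.
Let $d\geq3$, let $J=\diag(1,\dots,1,-1)$ have size $d+1$, and put $q(x)=x^{\top}Jx$.
For $x\in\R^{d+1}$ we define
\[
u(x)=\begin{pmatrix}1&2x^{\top}J&q(x)\\0&I&x\\0&0&1\end{pmatrix}\in\SL_{d+3}(\R).
\]
Then $u(x)u(x')=u(x+x')$ and $(u(x)-I)^3=0$.

\begin{lemma}\label{LemmaSingular}
The singular values of $u(x)$ are $\sigma_1,\sigma_2,1,\dots,1,\sigma_2^{-1},\sigma_1^{-1}$, where
\[
\sigma_1\asymp1+\abs{x}+\abs{q(x)}\quad\text{and}\quad\sigma_1\sigma_2\asymp1+\abs{x}^2.
\]
\end{lemma}
\begin{proof}
The matrix $u(x)$ is the identity on a subspace of codimension two.
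So at most two singular values are larger than $1$, and at most two are smaller.
The orthogonal matrix $\diag(1,-I,1)$ conjugates $u(x)$ to its inverse, which gives the symmetry.
The estimate for $\sigma_1$ is read off from the entries.

The product $\sigma_1\sigma_2$ is comparable to the largest absolute value of a $2\times2$ minor.
All these minors are polynomials in $x$ of degree at most two.
Among them are $1$ and the polynomials $2J_{ii}x_i^2-q(x)$, whose sum over $i$ is $(1-d)q(x)$.
Hence $1+\abs{x}^2$ is a linear combination of minors with constant coefficients.
\end{proof}

Thus $u(x)$ has norm about $\abs{x}^2$ for large $x$ in the hyperplane $x_{d+1}=0$, but only about $\abs{x}$ near the cone $q=0$.
We let $\chi$ decide how far from this hyperplane we are.

\begin{definition}
For $d\geq3$ and $\varepsilon>0$ let $P$ and $\chi$ be as in Proposition~\ref{PropositionCharacter}.
We put
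\[
\Gamma_{d,\varepsilon}=\big\{\diag\big(p,\,u(\xi,\chi(p))\big):p\in P,\ \xi\in\Z^d\big\}\leq\SL_{d+7}(\Z).
\]
\end{definition}

This group is isomorphic to $P\times\Z^d$, so it is finitely generated and torsion-free.
We normalize the metric of $\SL_{d+7}(\R)/\SO(d+7)$ so that $g$ moves the base point by
$\rho(g)=(\sum_j(\log\sigma_j(g))^2)^{1/2}$.

\begin{theorem}\label{TheoremExample}
Let $\Gamma=\Gamma_{d,\varepsilon}$, and let $M_\Gamma(R)$ be the number of $\gamma\in\Gamma$ with $\rho(\gamma)\leq R$.
Then $\underline\delta(\Gamma)\leq d/2+\varepsilon$ and $\overline\delta(\Gamma)\geq d-1$.
Moreover,
\[
\liminf_{R\to\infty}\frac{\log M_\Gamma(R)}{R}\leq\frac{d/2+\varepsilon}{\sqrt2}
\quad\text{and}\quad
\limsup_{R\to\infty}\frac{\log M_\Gamma(R)}{R}\geq\frac{\sqrt{(d-1)^2+1}}{2}.
\]
\end{theorem}
\begin{proof}
We start with the upper bounds.
Let $1\leq T\leq T_i$, and suppose that the element given by $(p,\xi)$ has norm at most $T$.
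Then $\norm{p}\leq T$ and $\abs{\xi}^2-\chi(p)^2\leq T$.
Hence $\abs{\xi}^2\ll T(\log T_i)^8$ by Proposition~\ref{PropositionCharacter}.
Counting the choices for $p$ and $\xi$, we find that
\begin{equation}\label{EquationUpper}
N_\Gamma(T)\ll(\log T_i)^{4d}\,T^{d/2+\varepsilon}\quad\text{for }1\leq T\leq T_i.
\end{equation}
For $T=T_i$ this gives the bound on $\underline\delta(\Gamma)$.
The singular values of an element $\gamma\in\Gamma$ are invariant under inversion, so that $\rho(\gamma)\geq\sqrt2\log\norm{\gamma}$.
Therefore $M_\Gamma(\sqrt2\log T_i)\leq N_\Gamma(T_i)$, which gives the second upper bound.

For the lower bounds fix $0\leq\theta<1$, and let $p=p_i$ and $y=y_i$ with $i$ large.
Consider the points $\xi\in\Z^d$ with
\[
\big\lvert\,\abs{\xi}-y\,\big\rvert\leq\sqrt d\,y^\theta.
\]
The unit cubes centred at these points cover the concentric shell of half the width, so their number is $\gg y^{d-1+\theta}$.
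For $x=(\xi,y)$ we have $\abs{x}\asymp y$ and $\abs{q(x)}\ll y^{1+\theta}$.
By Lemma~\ref{LemmaSingular}, the two largest singular values of $u(x)$ satisfy $\sigma_2\leq\sigma_1\ll y^{1+\theta}$ and $\sigma_1\sigma_2\asymp y^2$.
Since $\norm{p}=y^{o(1)}$, the element $\gamma=\diag(p,u(x))$ has $\norm{\gamma}\ll y^{1+\theta}$ and
\[
\rho(\gamma)^2\leq\big(2(1+\theta)^2+2(1-\theta)^2+o(1)\big)(\log y)^2=\big(4(1+\theta^2)+o(1)\big)(\log y)^2.
\]
The choice $\theta=0$ yields $\overline\delta(\Gamma)\geq d-1$.
The choice $\theta=1/(d-1)$ yields
\[
\limsup_{R\to\infty}\frac{\log M_\Gamma(R)}{R}\geq\frac{d-1+\theta}{2\sqrt{1+\theta^2}}=\frac{\sqrt{(d-1)^2+1}}{2}.\qedhere
\]
\end{proof}

We can now answer Question~\ref{QuestionMain}.

\begin{proof}[Proof of Theorem~\ref{IntroExample}]
Take $d=3$ and $\varepsilon=1/20$ in Theorem~\ref{TheoremExample}.
Then $\underline\delta(\Gamma)\leq1.55<2\leq\overline\delta(\Gamma)$.
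For the symmetric space, the lower limit is at most $1.55/\sqrt2<1.1$ and the upper limit is at least $\sqrt5/2>1.1$.
\end{proof}

\begin{remark}
Since $P$ has no non-trivial unipotent elements, every unipotent element $u$ of $\Gamma_{d,\varepsilon}$ satisfies $(u-I)^3=0$.
So the exponent $2$ in the hypothesis of Theorem~\ref{IntroExistence} cannot be replaced by $3$.
We do not know whether there is a finitely presented group as in Theorem~\ref{IntroExample}.
\end{remark}

\section{Thin orbits}\label{SectionOrbits}

To prove Theorem~\ref{IntroOrbits} we let one of the above groups act on tensors, and we add transvections in ping-pong position until the group is Zariski dense.
The idea of using positive definite forms to make room for ping-pong appears in the combination theorems of Danciger, Gu\'eritaud and Kassel~\cite{DGK24}.

Let $m=11$ and $\Gamma_0=\Gamma_{4,1/2}\leq\SL_m(\Z)$.
For $n>m^2+m^4$ we identify $\Z^n$ with
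\[
(\Z^m)^{\otimes2}\oplus(\Z^m)^{\otimes4}\oplus\Z^{n-m^2-m^4},
\]
and we let $g\in\Gamma_0$ act by $g^{\otimes2}\oplus g^{\otimes4}\oplus I\in\SL_n(\Z)$.
We keep the notation $\norm{g}$ and $N_{\Gamma_0}$ for the action on $\R^m$.
Thus $g$ has norm $\norm{g}^4$ on $\R^n$.
Let $\iota=\sum_ie_i\otimes e_i\in(\Z^m)^{\otimes2}$ and $v=(\iota,0,0)$.
Then $gv=(gg^{\top},0,0)$, so that
\begin{equation}\label{EquationOrbitNorm}
\norm{g}^2\leq\abs{gv}\leq\phi(g)\leq m\norm{g}^2,\quad\text{where }\phi(g)=\sum_{i,j}g_{ij}^2.
\end{equation}
As $\Gamma_0$ is torsion-free, it contains no orthogonal matrix other than $I$.
Hence $g\mapsto gv$ is injective, and $\phi(g)\geq m+1$ for $g\neq I$.

\begin{lemma}\label{LemmaTransverse}
There are a constant $c>0$, non-zero rational vectors $w_1,\dots,w_k$, rational linear forms $\ell_1,\dots,\ell_k$, and open sets $U_i\ni w_i$ invariant under multiplication by non-zero scalars, such that the following hold.
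\begin{enumerate}
\item[\rm{1)}] We have $\ell_i(w_i)=0$, and the maps $X_i\colon x\mapsto\ell_i(x)w_i$ span $\mathfrak{sl}_n(\R)$.
\item[\rm{2)}] We have $\abs{\ell_j(gv)}\geq c\abs{gv}$ for all $j$ and all $g\in\Gamma_0$.
\item[\rm{3)}] We have $\abs{\ell_j(gx)}\geq c\norm{g}^4\abs{x}$ for all $x\in U_i$ and $g\in\Gamma_0$, unless $g=I$ and $j=i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be a standard basis vector of the third summand.
Put $w=(\iota,\iota\otimes\iota,e)$, and let $\ell$ be the scalar product with $(\iota,\iota\otimes\iota,-(m+m^2)e)$.
Then $\ell(w)=0$ and $\ell(gv)=\phi(g)\geq\abs{gv}$.
For $g\neq I$ we have
\[
\ell(gw)=\phi(g)+\phi(g)^2-m-m^2\geq\Big(1-\frac{m^2}{(m+1)^2}\Big)\norm{g}^4.
\]
Since $g$ has norm $\norm{g}^4$ on $\R^n$, there are bounded neighbourhoods $W$ of $w$ and $W^*$ of $\ell$ such that $\abs{\ell'(gv)}\gg\abs{gv}$ for all $g$, and $\abs{\ell'(gw')}\gg\norm{g}^4$ for all $g\neq I$, uniformly for $(w',\ell')\in W\times W^*$.

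The pair $(w,\ell)$ is a smooth rational point of the irreducible quadric $\ell'(w')=0$.
So the rational points of this quadric in $W\times W^*$ are Zariski dense in it.
Moreover, the traceless matrices of rank one span $\mathfrak{sl}_n$.
We can therefore choose $k=n^2-1$ such points $(w_i,\ell_i)$, one after the other, so that the $X_i$ are linearly independent and $\ell_j(w_i)\neq0$ for $i\neq j$.
Let $U_i$ consist of the non-zero multiples of the vectors in a sufficiently small open neighbourhood of $w_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroOrbits}]
Let $M$ be a large positive integer such that the transvections $h_i=I+MX_i$ lie in $\SL_n(\Z)$, and let $\Gamma=\langle\Gamma_0,h_1,\dots,h_k\rangle$.
The Lie algebra of the Zariski closure of $\Gamma$ contains every $X_i$, so $\Gamma$ is Zariski dense in $\SL_n$.
By~\eqref{EquationOrbitNorm} we have $N_{\Gamma v}(mT^2)\geq N_{\Gamma_0}(T)$.
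Since $\overline\delta(\Gamma_0)\geq3$, the upper limit in the theorem is at least $3/2$.

For the lower limit, suppose that $x\neq0$ satisfies $\abs{\ell_j(x)}\geq c\abs{x}$, and let $s$ be a non-zero integer.
Then
\[
h_j^sx=sM\ell_j(x)\Big(w_j+\frac{x}{sM\ell_j(x)}\Big).
\]
If $M$ is large, this vector lies in $U_j$ and has length $\gg M\abs{s}\abs{x}$.
By part~3) of Lemma~\ref{LemmaTransverse}, for every $g\in\Gamma_0$ the vector $x'=gh_j^sx$ satisfies
\[
\abs{x'}\geq c'M\abs{s}\norm{g}^4\abs{x},
\]
where $c'>0$ does not depend on $M$.
It also satisfies $\abs{\ell_{j'}(x')}\geq c\abs{x'}$ unless $g=I$ and $j'=j$.

Every point of $\Gamma v$ can be written as $\omega g_0v$, where $g_0\in\Gamma_0$ and $\omega$ is a possibly empty word
\[
\omega=g_rh_{j_r}^{s_r}\cdots g_1h_{j_1}^{s_1}
\]
with $g_l\in\Gamma_0$, $s_l\neq0$, and $(g_l,j_{l+1})\neq(I,j_l)$ for $l<r$.
Starting from part~2) of Lemma~\ref{LemmaTransverse}, an induction on $r$ shows that
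\[
\abs{\omega g_0v}\geq\Lambda(\omega)\norm{g_0}^2,\quad\text{where }\Lambda(\omega)=\prod_{l=1}^rc'M\abs{s_l}\norm{g_l}^4.
\]

An element of $B_{\Gamma_0}(T)$ is given by a matrix $p\in B_P(T)$ and a vector $\xi\in\Z^4$ with $\abs{\xi}\leq T$.
Hence $N_{\Gamma_0}(T)\ll T^{9/2}$, and $\sum_g\norm{g}^{-5}$ converges.
We can thus fix $M$ so large that
\[
k\sum_{s\neq0}\ \sum_{g\in\Gamma_0}\big(c'M\abs{s}\norm{g}^4\big)^{-5/4}\leq\frac12.
\]
Then $\Lambda(\omega)\geq1$ for all $\omega$, and $\sum_\omega\Lambda(\omega)^{-5/4}\leq2$.
Finally we apply~\eqref{EquationUpper} with $d=4$ and $\varepsilon=1/2$.
For $T=T_i^2$ it gives
\[
N_{\Gamma v}(T)\leq\sum_{\Lambda(\omega)\leq T}N_{\Gamma_0}\Big(\sqrt{T/\Lambda(\omega)}\Big)
\ll(\log T)^{16}\sum_\omega\Big(\frac{T}{\Lambda(\omega)}\Big)^{5/4}
\ll(\log T)^{16}\,T^{5/4}.
\]
So the lower limit is at most $5/4$.
\end{proof}

\begin{thebibliography}{DPPS09}

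\bibitem[AMS95]{AMS95}
H.~Abels, G.~A. Margulis, and G.~A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem[DGK24]{DGK24}
J.~Danciger, F.~Gu\'eritaud, and F.~Kassel, \emph{Combination theorems in convex projective geometry}, preprint, 2024.

\bibitem[DPPS09]{DPPS09}
F.~Dal'Bo, M.~Peign\'e, J.-C. Picaud, and A.~Sambusetti, \emph{On the growth of nonuniform lattices in pinched negatively curved manifolds}, J. Reine Angew. Math. \textbf{627} (2009), 31--52.

\bibitem[DRS93]{DRS93}
W.~Duke, Z.~Rudnick, and P.~Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. \textbf{71} (1993), 143--179.

\bibitem[Hal54]{Hal54}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[KO11]{KO11}
A.~Kontorovich and H.~Oh, \emph{Apollonian circle packings and closed horospheres on hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{24} (2011), 603--648.

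\bibitem[Mau07]{Mau07}
F.~Maucourant, \emph{Homogeneous asymptotic limits of Haar measures of semisimple linear groups and their lattices}, Duke Math. J. \textbf{136} (2007), 357--399.

\bibitem[Mih58]{Mih58}
K.~A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958), 1103--1105.

\bibitem[Ols97]{Ols97}
A.~Yu. Olshanskii, \emph{On subgroup distortion in finitely presented groups}, Sb. Math. \textbf{188} (1997), 1617--1664.

\bibitem[Ols17]{Ols17}
A.~Yu. Olshanskii, \emph{Subnormal subgroups in free groups, their growth and cogrowth}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 499--531.

\bibitem[OS01]{OS01}
A.~Yu. Olshanskii and M.~V. Sapir, \emph{Length and area functions on groups and quasi-isometric Higman embeddings}, Internat. J. Algebra Comput. \textbf{11} (2001), 137--170.

\bibitem[Qui02]{Qui02}
J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. \textbf{77} (2002), 563--608.

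\bibitem[Rag72]{Rag72}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~68, Springer, 1972.

\bibitem[Rob02]{Rob02}
T.~Roblin, \emph{Sur la fonction orbitale des groupes discrets en courbure n\'egative}, Ann. Inst. Fourier \textbf{52} (2002), 145--151.

\bibitem[Sar14]{Sar14}
P.~Sarnak, \emph{Notes on thin matrix groups}, Thin groups and superstrong approximation, Math. Sci. Res. Inst. Publ., vol.~61, Cambridge Univ. Press, 2014, pp.~343--362.

\bibitem[Sch22]{Sch22}
E.~Schesler, \emph{The relative exponential growth rate of subgroups of acylindrically hyperbolic groups}, J. Group Theory \textbf{25} (2022).

\bibitem[Yan19]{Yan19}
W.~Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. IMRN (2019), no.~23, 7259--7323.

\end{thebibliography}

\end{document}
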